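\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=70pt]{geometry}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\LIST}{{\sc Normal Listing}}
\newcommand{\CONE}{{\sc Cone Minimization}}
\DeclareMathOperator{\supp}{supp}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{A tractable class of VCSPs of arbitrary arity\\ via hidden ridge decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Many valued constraint satisfaction problems (VCSPs) can be solved efficiently once the objective is written in a suitable convex form. Hirai, Iwamasa, Murota, and \v{Z}ivn\'y showed how to find such a form for the binary instances that are sums of two quadratic M-convex functions.

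We prove that, for a much larger class, function values suffice. A finite-valued function on a product of finite sets has \emph{ridge rank at most $k$} if its convex closure is a sum of convex functions, each depending on at most $k$ linear forms. For every fixed $k$, we minimize such functions in strongly polynomial time from a value oracle, without any information about the summands. The case $k=1$ contains the cross-free convex instances of every arity, binary submodular instances, balanced weighted MAX-SAT, and separable convex functions of an unknown totally unimodular matrix. We also recognize cross-free convexity in polynomial time for finite-valued instances of every arity, and we characterize the quadratic pseudo-Boolean functions of ridge rank one by total unimodularity.
\end{abstract}

\section{Introduction}\label{sec:intro}
The \emph{valued constraint satisfaction problem (VCSP)} asks for a minimizer of a sum of cost functions over a product of finite domains. Restrictions on the cost functions alone are well understood \cite{TZ16,KKR17}. Much less is known about \emph{hybrid} classes, where tractability comes from the way the cost functions fit together. Two basic hybrid classes are due to Cooper and \v{Z}ivn\'y: the binary instances with the joint winner property \cite{CZ11}, and the cross-free convex instances, whose arity is unbounded \cite{CZ12}. Both are explained by M-convex intersection in discrete convex analysis \cite{IMZ18,HIMZ19,Mur03}.

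We use the usual encoding. The domains of the $r$ variables are the parts of a partition $\cA=\{A_1,\dots,A_r\}$ of $[n]$, with $|A_p|\ge2$. Writing $x(X):=\sum_{i\in X}x_i$, the set of assignments is
\[
U:=\{x\in\{0,1\}^n \mid x(A_p)=1\ (p\in[r])\}.
\]
Its convex hull $P$ is a product of simplices. All objectives $f:U\to\Q$ in this paper are finite-valued. We call $f$ \emph{cross-free convex} if
\begin{equation}\label{eq:cfc}
f(x)=\sum_{X\in\mathcal F}g_X(x(X))\qquad(x\in U),
\end{equation}
where each $g_X$ is a univariate convex function and $\mathcal F\subseteq2^{[n]}$ is cross-free: any two members are nested, are disjoint, or cover $[n]$.

The algorithm of \cite{CZ12} needs the expression \eqref{eq:cfc}. That expression is easily concealed, for instance by expanding and regrouping the terms. Hirai, Iwamasa, Murota, and \v{Z}ivn\'y \cite{HIMZ19} removed this dependence for binary instances with quadratic $g_X$. They proved that these are exactly the binary instances that are sums of two quadratic M-convex functions, and they recovered \eqref{eq:cfc} in $O(n^4)$ time. Their method works on the matrix of quadratic coefficients, and their class is incomparable with the submodular one. This leads to the question: \emph{Is there a form of convexity, common to these classes and independent of arity, that makes a function tractable however it is presented?}

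Our answer is in terms of the \emph{convex closure} $\bar f:P\to\R$, the largest convex function that agrees with $f$ on $U$. For $k\ge1$, we say that $f$ has \emph{ridge rank at most $k$} if
\begin{equation}\label{eq:ridge}
\bar f(y)=\sum_{j=1}^m\varphi_j(B_jy)\qquad(y\in P),
\end{equation}
where $B_j$ is a real matrix with at most $k$ rows and $\varphi_j$ is a convex function on $B_jP$. There is no bound on $m$ or on the entries of $B_j$, and a summand may involve every variable. We consider the following problem.
\begin{description}
\item[\underline{\sc Hidden Ridge Minimization}]
\item[Given:] The partition $\cA$, an integer $k$, and a value oracle for a function $f:U\to\Q$ of ridge rank at most $k$.
\item[Problem:] Find a minimizer of $f$.
\end{description}
The oracle answers only at assignments. Evaluating $\bar f$ is part of the difficulty.

\begin{thm}\label{thm:main}
{\sc Hidden Ridge Minimization} can be solved deterministically with $(2^kn)^{O(k^2)}$ oracle calls and arithmetic operations. For fixed $k$ the algorithm is strongly polynomial.
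\end{thm}

The exponent has to grow with $k$, since $\Omega((n/k)^k)$ calls are necessary (Proposition~\ref{prop:lower}). The case $k=1$ already gives the following.

\begin{cor}\label{cor:cfc}
Every finite-valued cross-free convex function can be minimized in strongly polynomial time from a value oracle.
\end{cor}

In this model the function itself cannot be learned: the indicator of a single unknown assignment is cross-free convex. For instances given explicitly, we also recover the representation.

\begin{thm}\label{thm:recognition}
Given a finite-valued VCSP instance of arbitrary arity by the tables of its cost functions, one can decide in polynomial time whether its objective is cross-free convex, and if so find an expression \eqref{eq:cfc} with $\mathcal F$ laminar.
\end{thm}

\paragraph{Overview.}
Consider $f(x)=(x_1+x_2+x_3)^3+(x_1+x_2-x_4)^2$ on $\{0,1\}^4$. If we leave the vertex $(1,0,0,0)$ by flipping a small amount $z_i\ge0$ of each variable $i$, the convex closure changes by
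\[
h(z)=\text{(linear)}+3\,|{-z_1}+z_2+z_3|+|{-z_1}+z_2-z_4|.
\]
The restriction of $h$ to $t$ coordinates can be computed with $2^t$ oracle calls. On the coordinates $\{1,2\}$ we see one crease, $z_1=z_2$. The two hidden linear forms are two ways of extending this crease to the other coordinates.

In general, every crease of a summand is visible on some $2k$ coordinates. The regions of linearity of $h$ are generated by $0/1$ vectors, and we show that this prevents the extensions of one crease from varying freely on any four further coordinates. Hence there are only polynomially many extensions, and we can list them. From this list we construct polynomially many test points of logarithmic support, where $h$ can be evaluated directly. A linear program over \emph{signed} weights on the test points then represents $h$ exactly. Finally, a parametric search reaches a minimizer after visiting at most $r+1$ assignments.

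\paragraph{Application to pseudo-Boolean function minimization.}
For Boolean domains we identify $U$ with $\{0,1\}^r$ and $P$ with $[0,1]^r$. Call $f$ \emph{unimodular convex} if
\begin{equation}\label{eq:tu}
f(x)=\text{(affine)}+\sum_e g_e(m_e\cdot x),
\end{equation}
where the $m_e$ are the rows of a totally unimodular matrix and each $g_e$ is convex. Such functions have ridge rank at most one, so Theorem~\ref{thm:main} minimizes them without access to the matrix.

\begin{thm}\label{thm:boolean}
\begin{description}
\item[{\rm(1)}] Given a Boolean finite-valued VCSP instance by tables, one can decide in polynomial time whether its objective is unimodular convex, and if so find an expression \eqref{eq:tu}.
\item[{\rm(2)}] A quadratic pseudo-Boolean function has ridge rank at most one if and only if it has an expression \eqref{eq:tu} with $g_e(t)=c_et^2$ and $c_e>0$.
\end{description}
\end{thm}

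Part (2) puts two previously separate classes into one. The Boolean class of \cite{HIMZ19} arises from network matrices. The quadratic functions that become submodular after complementing some variables arise from rows $\pm\chi_i\pm\chi_j$ forming a signed copy of a directed incidence matrix. The new class is larger than their union. For example, $\sum_{e\in\Z/5\Z}(x_e-x_{e-1}-x_{e+1})^2$ comes from a totally unimodular matrix that is not a network matrix \cite[Section~19.4]{Sch86}. Its coefficients on $x_1x_2,x_2x_3,x_1x_3$ have positive product, so no complementation makes it submodular.

\paragraph{Related works.}
\begin{itemize}
\item The closest work is \cite{HIMZ19}. Its algorithm is faster than ours on its class. Theorem~\ref{thm:main} is independent of it, while the last step of Theorem~\ref{thm:recognition} uses its {\sc Laminarization} algorithm.
\item Ridge rank one means that the polyhedral split decomposition of $\bar f$, due to Hirai \cite{Hir06} (see also \cite{HJ08}), has an affine residue. Building splits one coordinate at a time goes back to Bandelt and Dress \cite{BD92}, who work with an explicitly given metric.
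\item Separable convex minimization over a \emph{given} totally unimodular matrix is classical \cite{HS90}; see also \cite{MPSV21}. Su and Wagner \cite{SW10} reconstruct a totally unimodular matrix from its Gram matrix, which is close to the unweighted quadratic case of Theorem~\ref{thm:boolean}. Schlesinger \cite{Sch07} finds hidden domain orders for binary submodular instances.
\item The algorithms of \cite{HPW23,DLRV23} minimize a convex function of $Bx$ for one unknown integer matrix $B$. They use a gradient oracle, and their running times are exponential in the number of rows of $B$. In \eqref{eq:ridge} the total number of rows is unrestricted.
\item Three known techniques enter our proof. The test points are standard monomials, computed as in \cite{MB82}, and their small support is the cone-closed basis phenomenon from polynomial identity testing \cite{FGS18}. The linear program extends the basic LP relaxation \cite{TZ16}. The parametric search follows a short shadow path, as in \cite{BDKS}.
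\end{itemize}
We do not give a test for ridge rank at most $k$ in general, and we do not claim that arbitrary sums of two M-convex functions have bounded ridge rank.

\paragraph{Notation.}
We write $\chi_i$ for a unit vector and $\one_S$ for the characteristic vector of $S$. For $W\subseteq N$ we regard $\R^W$ as a coordinate subspace of $\R^N$, and $a|_W$ denotes restriction. We use the following fact repeatedly: if a sum of convex functions is affine on a convex set, then so is each summand.

\section{Functions of bounded ridge rank}\label{sec:ridge}
\subsection{Examples and a lower bound}
The maximal regions on which $\bar f$ is affine are polytopes with vertices in $U$. This property characterizes the convex closure.

\begin{lem}\label{lem:closure}
Let $\psi$ be a convex function on $P$ that agrees with $f$ on $U$. If $P$ is covered by polytopes with vertices in $U$, on each of which $\psi$ is affine, then $\psi=\bar f$.
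\end{lem}
\begin{proof}
We have $\psi\le\bar f$ by definition. On each polytope, $\psi(y)$ is a convex combination of values of $f$ at points that average to $y$. Hence $\psi(y)\ge\bar f(y)$.
\end{proof}

\begin{prop}\label{prop:examples}
The following bounds hold, and are unaffected by adding unary costs.
\begin{description}
\item[{\rm(1)}] Cross-free convex and unimodular convex functions have ridge rank at most $1$.
\item[{\rm(2)}] The total weight of violated clauses, in a nonnegatively weighted CNF formula whose signed clause--variable matrix is balanced, has ridge rank at most $1$.
\item[{\rm(3)}] Suppose the domains have size at most $d$ and are totally ordered. A sum of submodular functions of arity at most $t$ has ridge rank at most $t(d-1)$, and at most $1$ if $t=2$.
\item[{\rm(4)}] Take a rooted tree with leaf set $[n]$. Suppose that each inner node $v$ has $k_v\le k$ children, with leaf sets $X_{v1},\dots,X_{vk_v}$, and carries an M$^\natural$-convex function $g_v:\{0,\dots,n\}^{k_v}\to\Q$. Then $\sum_vg_v(x(X_{v1}),\dots,x(X_{vk_v}))$ has ridge rank at most $k$.
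\end{description}
\end{prop}
\begin{proof}
Unary costs add an affine function to $\bar f$.

(1). Interpolate each univariate function linearly between integers. In \eqref{eq:cfc}, complement the members that contain the element $1$. This makes $\mathcal F$ laminar, and it preserves convexity because $x([n])=r$. The incidence matrix of a union of two laminar families is totally unimodular \cite[Theorem~41.11]{Sch03}. Hence the polytopes $\{y\in P\mid t_X\le y(X)\le t_X+1\ (X\in\mathcal F)\}$ are integral for integers $t_X$, and Lemma~\ref{lem:closure} applies. The same argument works for \eqref{eq:tu}.

(2). A clause with row $m_e$ and $\nu_e$ negated literals contributes a nonnegative multiple of $\max\{0,1-\nu_e-m_e\cdot y\}$. For a balanced matrix, $\{y\in[0,1]^r\mid m_e\cdot y=1-\nu_e\ (e\in I)\}$ is integral for every set $I$ of rows (Conforti and Cornu\'ejols; see \cite{CCV06}). Every vertex of a region of linearity is a vertex of such a polytope, so Lemma~\ref{lem:closure} applies.

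(3). A point of $P$ specifies a distribution on each domain. The coupling that gives all variables the same quantile minimizes the expectation of every submodular function \cite{Bac19}. Thus $\bar f$ is the sum of the convex closures of the terms. A binary submodular term is, up to unary costs, a nonnegative combination of functions $|x(X)-x(Y)|$, where $X$ and $Y$ are upper sets of the two domains. Each of these is submodular and has convex closure $|y(X)-y(Y)|$.

(4). The regions of linearity of $\bar g_v$ are integral generalized polymatroids \cite{Mur03}. Choose one for each $v$, and make it a base polytope by adding a coordinate equal to minus the sum of the others. Take the direct sum. The conditions that match the two coordinates on each inner tree edge, fix the total at the root to $r$, and put the leaf coordinates in $P$ define a second integral base polytope. The intersection of two integral base polytopes is integral \cite{Sch03}, so Lemma~\ref{lem:closure} applies.
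\end{proof}

\begin{prop}\label{prop:lower}
For $k$ variables with domains of size $n/k$, every randomized algorithm that solves {\sc Hidden Ridge Minimization} with probability $2/3$ needs $\Omega((n/k)^k)$ oracle calls.
\end{prop}
\begin{proof}
Let $f$ be $-1$ at one assignment $x^*$ and $0$ elsewhere. Then $\bar f(y)=-\min\{y_i\mid x_i^*=1\}$ depends on $k$ coordinates. Minimizing $f$ is unstructured search among $(n/k)^k$ assignments.
\end{proof}

Finite-valuedness is needed for a similar reason. If $+\infty$ is allowed, a function with a single finite value is cross-free convex.

\subsection{Two subproblems: \LIST\ and \CONE}\label{subsec:sub}
Let $|N|\le n$, let $\cS$ be a family of nonempty subsets of $N$ containing all singletons, and let $F:\cS\to\Q$. The associated \emph{cone function} on $\R^N_+$ is
\begin{equation}\label{eq:h}
h(z):=\min\Bigl\{\sum_{S\in\cS}\lambda_SF(S)\ \Big|\ \lambda\ge0,\ \sum_{S\in\cS}\lambda_S\one_S=z\Bigr\}.
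\end{equation}
By duality, $h(z)=\max\{\pi\cdot z\mid\pi\in\Pi\}$, where $\Pi:=\{\pi\in\R^N\mid\pi(S)\le F(S)\ (S\in\cS)\}$. The \emph{cells} of $h$ are the normal cones of $\Pi$, namely
\[
\operatorname{cone}\{\one_S\mid\pi(S)=F(S)\}\qquad(\pi\in\Pi).
\]
They form a polyhedral fan with support $\R^N_+$. The function $h$ is linear on each cell, and \emph{each cell is generated by $0/1$ vectors}. For $V\subseteq N$, the cells contained in $\R^V$ are exactly the cells of the cone function defined by the sets $S\subseteq V$. Indeed, a dual vector on $V$ can be extended by very negative entries.

A \emph{rank-$k$ decomposition} of $h$ is an expression $h=\sum_j\psi_j$, where each $\psi_j$ is convex on $\R^N_+$, is linear on every cell, and depends only on $Bz$ for some matrix $B$ with at most $k$ rows. The gradients of $\psi_j$ on maximal cells then lie in the row space of $B$. A \emph{normal} of $\psi_j$ is a nonzero difference between its gradients on two maximal cells that share a facet.

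Fix $x\in U$ and put $N:=[n]\setminus\supp x$. For $i\in N\cap A_p$, let $v_i:=\chi_i-\chi_{i'}$, where $i'$ is the element of $A_p$ selected by $x$. Let $\cS$ consist of the nonempty subsets of $N$ with at most one element in each part. With $v(S):=\sum_{i\in S}v_i$, put $F(S):=f(x+v(S))-f(x)$. We call the resulting $h$ the cone function \emph{at $x$}.

\begin{lem}\label{lem:local}
For $z\in\R^N_+$ with $\|z\|_1\le1$,
\begin{equation}\label{eq:local}
\bar f\Bigl(x+\sum_iz_iv_i\Bigr)=f(x)+h(z).
\end{equation}
If $f$ has ridge rank at most $k$, then $h$ has a rank-$k$ decomposition.
\end{lem}
\begin{proof}
The assignments other than $x$ are the points $x+v(S)$ for $S\in\cS$, and the $v_i$ are linearly independent. So the left side of \eqref{eq:local} is $f(x)$ plus the minimum in \eqref{eq:h} with the extra constraint $\sum_S\lambda_S\le1$. This constraint follows from $\|z\|_1\le1$.

For $\|z\|_1\le1$ put $\psi_j(z):=\varphi_j(B_j(x+\sum_iz_iv_i))-\varphi_j(B_jx)$. These functions are convex, vanish at $0$, and sum to $h$. Hence they are linear on each cell, and their positively homogeneous extensions form the decomposition.
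\end{proof}

In the next two problems, $h$ is given by an oracle for $F$.
\begin{description}
\item[\underline\LIST]
\item[Given:] A cone function $h$ and an integer $k$.
\item[Problem:] Find a set $\cN\subseteq\Z^N$ of $(2^kn)^{O(k)}$ vectors, with entries at most $(2k)!$ in absolute value, that contains a nonzero multiple of every normal of every summand in every rank-$k$ decomposition of $h$.
\end{description}
\begin{description}
\item[\underline\CONE]
\item[Given:] A cone function $h$ that has a rank-$k$ decomposition, a set $\cN$ as above, and a rational polyhedron $Q\subseteq\R^N_+$ defined by $O(n)$ inequalities with left-hand coefficients in $\{0,\pm1\}$.
\item[Problem:] Compute $\inf\{h(z)\mid z\in Q\}$.
\end{description}
Sections~\ref{sec:list} and~\ref{sec:cone} solve both problems within the bounds of Theorem~\ref{thm:main}.

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{description}
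\item[Algorithm 1 (for {\sc Hidden Ridge Minimization}):]
\item[Step 0:] Choose $x^0\in U$ and set $x:=x^0$. Define the linear function $d(y):=y([n]\setminus\supp x^0)$.
\item[Step 1:] Solve \LIST\ for the cone function $h$ at $x$. Put $\delta_i:=d(v_i)\in\{0,\pm1\}$, and for $W\subseteq N$ write
\[
\omega(W):=\inf\{h(z)\mid z\in\R^W_+,\ \delta\cdot z=1\},
\]
which \CONE\ computes. If $\omega(N)\ge0$, output $x$ and stop.
\item[Step 2:] Set $W:=N$. For each $i\in N$ in turn, delete $i$ from $W$ if $\omega(W\setminus\{i\})=\omega(N)$.
\item[Step 3:] Replace $x$ by $x+v(W)$ and return to Step 1.
\end{description}

We claim that the current $x$ always minimizes $f+\theta d$ for some $\theta\ge0$. For $x^0$, any large $\theta$ works. Assume the claim for $x$, and put
\[
\rho:=\max\bigl(\{0\}\cup\{-F(S)/\delta(S)\mid S\in\cS,\ \delta(S)>0\}\bigr).
\]
Then $\rho\le\theta$, and
\begin{equation}\label{eq:rho}
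F(S)+\rho\,\delta(S)\ge0\qquad(S\in\cS).
\end{equation}
For $\delta(S)>0$ this is the definition of $\rho$. For $\delta(S)\le0$ it follows from $\rho\le\theta$. Thus $x$ minimizes $f+\rho d$.

By \eqref{eq:h} and \eqref{eq:rho}, $\omega(N)\ge-\rho$. If $\rho>0$, equality is attained at $\one_S/\delta(S)$ for a set $S$ that attains $\rho$. Therefore the algorithm stops exactly when $\rho=0$, and then $x$ minimizes $f$.

Suppose $\rho>0$. Step 2 finds an inclusion-minimal $W$ with $\omega(W)=-\rho$. Take an optimal $z$ for $\omega(W)$ and an optimal $\lambda$ in \eqref{eq:h}. Every $S$ with $\lambda_S>0$ lies in $W$ and is tight in \eqref{eq:rho}. One of them has $\delta(S)>0$, because $\delta\cdot z=1$. For this set $\omega(S)=-\rho$, so $S=W$. Hence $x+v(W)$ is an assignment, it also minimizes $f+\rho d$, and it has a larger value of $d$. This proves the claim.

As $d$ takes values in $\{0,\dots,r\}$ on $U$, Step 3 is executed at most $r$ times. Each iteration solves $O(n)$ subproblems. Together with Propositions~\ref{prop:list} and~\ref{prop:cone}, this proves Theorem~\ref{thm:main}.\qed

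\medskip
The proof extends to integer boxes. Recall that a function on a box of $\Z^r$ is \emph{integrally convex} if, on each unit cube, its convex closure equals the convex closure of its restriction to the vertices of that cube \cite{Mur03}.

\begin{thm}\label{thm:box}
Let $f$ be a finite-valued integrally convex function on $\prod_{p=1}^r\{0,\dots,n_p-1\}$, where $n_p\ge2$ and $n=\sum_pn_p$. If its convex closure has the form \eqref{eq:ridge}, then $f$ can be minimized from a value oracle within the bounds of Theorem~\ref{thm:main}. In particular, this holds with $k=1$ for \eqref{eq:tu} on a box.
\end{thm}
\begin{proof}
At a point $x$, let the $v_i$ $(i\in N)$ be the vectors $\pm\chi_p$ that lead to points of the box. Let $\cS$ contain all nonempty subsets of $N$, and define $F$ as before. In \eqref{eq:local}, the inequality $\le$ follows from convexity. For $\ge$, cancel opposite directions in $z$ using the pairs $S=\{\chi_p,-\chi_p\}$, which have $F(S)=0$. What remains describes a point in a unit cube at $x$, where integral convexity applies. So Lemma~\ref{lem:local} holds.

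Run Algorithm 1 with $x^0=0$ and $d(y)=\sum_py_p$. By \eqref{eq:local} and convexity, \eqref{eq:rho} still implies that $x$ minimizes $f+\rho d$. Step 3 is executed at most $n$ times. The last assertion follows from total unimodularity as in Proposition~\ref{prop:examples}.
\end{proof}

\section{Algorithm for \LIST}\label{sec:list}
\subsection{Walls on few coordinates}
Let $W\subseteq N$ with $2\le|W|\le2k$. A \emph{wall on $W$} is a cell $\sigma\subseteq\R^W$ of dimension $|W|-1$ that contains a vector positive on all of $W$. It is generated by $0/1$ vectors. By Cramer's rule it therefore has a nonzero orthogonal vector $\alpha\in\Z^W$ with entries at most $(2k-1)!$ in absolute value. Fix one such $\alpha$ for each wall.

For $W\subseteq V\subseteq N$, call $a\in\R^V$ \emph{$\sigma$-compatible} if $a|_W=\alpha$ and there is no cell $\tau$ with $\sigma\subseteq\tau\subseteq\R^V$ on which $z\mapsto a\cdot z$ takes both a positive and a negative value. Compatibility is preserved by restriction to any smaller set containing $W$.

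\begin{lem}\label{lem:visible}
Every normal of a summand in a rank-$k$ decomposition has a nonzero multiple that is $\sigma$-compatible for some wall $\sigma$ on at most $2k$ coordinates.
\end{lem}
\begin{proof}
Let $a$ be a normal of a summand $\psi$ that depends only on $Bz$. Take $z^*$ in the relative interior of the corresponding facet. Then $z^*>0$ and $a\cdot z^*=0$. Near $z^*$ we have
\begin{equation}\label{eq:kink}
\psi(z)=\pi\cdot z+\tfrac12|a\cdot z|,
\end{equation}
where $\pi$ and $a$ lie in the row space of $B$.

Let $W_1$ index a basis of the column space of $B$. Choose $\varepsilon>0$ with $z^*-\varepsilon\one_{W_1}\ge0$. By Carath\'eodory's theorem for cones, there is $y\ge0$ with $|\supp y|\le k$ and $By=B(z^*-\varepsilon\one_{W_1})$. Put $z^0:=y+\varepsilon\one_{W_1}$ and $W:=\supp z^0$. Then $|W|\le2k$ and $Bz^0=Bz^*$, so $a\cdot z^0=0$. Also $a|_W\ne0$, because $W\supseteq W_1$. In particular $|W|\ge2$.

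For every $z\in\R^N_+$ near $z^0$ there is $z'$ near $z^*$ with $Bz'=Bz$. Hence \eqref{eq:kink} holds on a neighbourhood of $z^0$ in $\R^N_+$. Move $z^0$ slightly within $\{z\in\R^W\mid a\cdot z=0\}$, so that it lies in no cell of dimension less than $|W|-1$. Let $\sigma$ be the smallest cell containing $z^0$. Then $z^0$ is in its relative interior, and $\sigma\subseteq\R^W$.

Suppose that a cell $\tau\supseteq\sigma$ contains $u,u'$ with $a\cdot u>0>a\cdot u'$. For small $\eta>0$, the segment from $z^0+\eta u$ to $z^0+\eta u'$ lies in $\tau$, and $\psi$ is not affine on it by \eqref{eq:kink}. This is impossible. Taking $\tau=\sigma$ and using $a\cdot z^0=0$, we also get $\sigma\subseteq a^\perp$. Thus $\sigma$ is a wall on $W$, and $a|_W$ is a nonzero multiple of $\alpha$.
\end{proof}

\subsection{Extensions of a wall}
Fix a wall $\sigma$ on $W$. The next lemma is where we use the integrality of cells.

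\begin{lem}\label{lem:integral}
Let $a^1,\dots,a^t\in\R^V$ be $\sigma$-compatible. Let $y\in\R^V$ be orthogonal to all of them and nonnegative on $V\setminus W$. Then $y|_{V\setminus W}$ is a nonnegative combination of vectors $u|_{V\setminus W}$, where each $u\in\{0,1\}^V$ is orthogonal to $a^1,\dots,a^t$.
\end{lem}
\begin{proof}
Take $z^0$ in the relative interior of $\sigma$. It is positive on $W$ and orthogonal to every $a^s$. For small $\varepsilon>0$, the point $z:=z^0+\varepsilon y$ lies in $\R^V_+$. The smallest cell $\tau$ containing $z$ contains $z^0$, since there are finitely many cells and they are closed. Hence $\sigma\subseteq\tau\subseteq\R^V$.

Each $a^s$ vanishes at the relative interior point $z$ of $\tau$ and does not change sign on $\tau$. It therefore vanishes on $\tau$. Now write $z$ as a nonnegative combination of the $0/1$ generators of $\tau$, and restrict to $V\setminus W$.
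\end{proof}

\begin{lem}\label{lem:four}
\begin{description}
\item[{\rm(1)}] If $a\in\R^{W\cup\{i\}}$ is $\sigma$-compatible and $i\notin W$, then $a_i\in\Gamma:=\{-\alpha(S)\mid S\subseteq W\}$.
\item[{\rm(2)}] Let $T\subseteq N\setminus W$ have four elements, and let $\beta_i<\gamma_i$ for $i\in T$. The sixteen vectors $a\in\R^{W\cup T}$ with $a|_W=\alpha$ and $a_i\in\{\beta_i,\gamma_i\}$ $(i\in T)$ are not all $\sigma$-compatible.
\end{description}
\end{lem}
\begin{proof}
(1). Since $\alpha\ne0$, some $y$ has $y_i=1$ and $a\cdot y=0$. By Lemma~\ref{lem:integral}, some $0/1$ vector $u$ has $u_i=1$ and $a\cdot u=0$.

(2). Suppose that they are all compatible. Write $T=\{1,2,3,4\}$ and $\epsilon_i:=\gamma_i-\beta_i>0$. For $J\subseteq T$, let $a^J$ take the value $\gamma_i$ on $J$ and $\beta_i$ on $T\setminus J$. Let $\mathcal J$ be a nonempty family of subsets of $T$. Since $\alpha\ne0$, a vector $y\in\R^T$ extends to a vector orthogonal to all $a^J$ $(J\in\mathcal J)$ if and only if
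\begin{equation}\label{eq:same}
\sum_{i\in J}\epsilon_iy_i\quad\text{is the same for all }J\in\mathcal J.
\end{equation}
By Lemma~\ref{lem:integral}, the cone of nonnegative solutions of \eqref{eq:same} is generated by $0/1$ vectors.

For $\mathcal J=\{1,2,3,4\}$, the family of singletons, this cone is the ray through $(1/\epsilon_i)_{i\in T}$. Hence all the $\epsilon_i$ are equal. For $\mathcal J=\{12,13,14,234\}$, the cone is then the ray through $(2,1,1,1)$, a contradiction.
\end{proof}

For $W\subseteq V\subseteq N$, let $\cN_\sigma(V)$ be the set of all $a\in\R^V$ whose restriction to $W\cup T$ is $\sigma$-compatible for every $T\subseteq V\setminus W$ with $|T|\le4$.

\begin{description}
\item[Algorithm 2 (for \LIST):]
\item[Step 1:] For every $V\subseteq N$ with $|V|\le2k+4$, query $F$ on the members of $\cS$ contained in $V$, and compute the maximal cells in $\R^V$. From their facets obtain all walls on at most $2k$ coordinates.
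\item[Step 2:] For each wall $\sigma$ on $W$, start from $V:=W$ and $\cN_\sigma(W)=\{\alpha\}$. Add the remaining coordinates one at a time. To obtain $\cN_\sigma(V\cup\{i\})$, extend each member of $\cN_\sigma(V)$ by each value in $\Gamma$, and test the defining condition.
\item[Step 3:] Output $\cN:=\bigcup_\sigma\cN_\sigma(N)$.
\end{description}

\begin{prop}\label{prop:list}
Algorithm 2 solves \LIST\ with $(2^kn)^{O(k)}$ oracle calls and arithmetic operations.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:visible}, the output contains a nonzero multiple of every normal. By Lemma~\ref{lem:four}(1), Step 2 misses no extension, and all entries are integers of absolute value at most $(2k)!$.

We use Natarajan's lemma \cite{Nat89}. It says that a set of words of length at most $n$ over $q$ letters has at most $(nq^2)^3$ members, unless there are four positions, and two letters for each position, such that all sixteen combinations occur. Since $|\Gamma|\le4^k$, Lemma~\ref{lem:four}(2) gives $|\cN_\sigma(V)|\le(16^kn)^3$ for every $V$.

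For $|V|\le2k+4$, the maximal cells in $\R^V$ correspond to the vertices of a polyhedron with at most $2^{|V|}$ inequalities in dimension $|V|$. These cells and their facets can be enumerated in $2^{O(k^2)}$ operations. Compatibility is tested on the generators of the maximal cells that contain $\sigma$. There are $n^{O(k)}2^{O(k^2)}$ walls, and the bounds follow.
\end{proof}

\section{Algorithm for \CONE}\label{sec:cone}
\subsection{Test points}
Let $\cB$ consist of all matrices having between $1$ and $k$ rows from $\cN$, together with the one-row matrices $\chi_i^\top$ $(i\in N)$. Then $|\cB|=(2^kn)^{O(k^2)}$.

\begin{lem}\label{lem:form}
There are functions $\phi_B$, each a maximum of finitely many linear functions, such that $h(z)=\sum_{B\in\cB}\phi_B(Bz)$ on $\R^N_+$.
\end{lem}
\begin{proof}
Let $\psi$ be a nonlinear summand of a rank-$k$ decomposition. Its normals span a space of dimension at most $k$, which is the row space of some $B\in\cB$. Any two maximal cells are joined by a sequence of maximal cells in which consecutive members share a facet. So the gradients of $\psi$ have the form $\pi+B^\top w$, with $\pi$ fixed and $w$ in a finite set. By convexity, $\psi(z)=\pi\cdot z+\max_ww\cdot Bz$. Distribute all linear terms among the matrices $\chi_i^\top$, and sum.
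\end{proof}

The functions $\phi_B$ are unknown, and we will not compute them. Consider the real vector space with a basis of symbols $[B,w]$, where $B\in\cB$ and $w$ is an integer vector. Define
\[
\Phi(z):=\sum_{B\in\cB}[B,Bz]\qquad(z\in\Z^N_+).
\]
Both $h(z)$ and the coordinates of $z$ are linear functions of $\Phi(z)$. For $h$ this is Lemma~\ref{lem:form}, and for the coordinates it follows from $\chi_i^\top\in\cB$.

Order $\Z^N_+$ first by $\|\cdot\|_1$ and then lexicographically. This order $\prec$ is preserved by adding a fixed vector. Call $b$ \emph{standard} if $\Phi(b)$ is not a linear combination of the $\Phi(y)$ with $y\prec b$. Let $Z$ be the set of standard vectors with $\|b\|_1\le n$.

\begin{lem}\label{lem:test}
The vectors $\Phi(b)$ $(b\in Z)$ form a basis of the span of $\{\Phi(y)\mid y\in\Z^N_+,\ \|y\|_1\le n\}$. Moreover, $|Z|=(2^kn)^{O(k^2)}$, the set $Z$ is downward closed in $\Z^N_+$, and $2^{|\supp b|}\le|Z|$ for all $b\in Z$.
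\end{lem}
\begin{proof}
The first assertion describes the greedy choice of a basis. At most $|\cB|\,(2n(2k)!+1)^k$ symbols occur in these vectors, which bounds $|Z|$.

The linear map $[B,w]\mapsto[B,w+B\chi_i]$ sends $\Phi(y)$ to $\Phi(y+\chi_i)$. Applying it to a linear dependence shows that if $b$ is not standard, then neither is $b+\chi_i$. Thus $Z$ is downward closed. In particular, it contains $\one_S$ for every $S\subseteq\supp b$ whenever $b\in Z$.
\end{proof}

\subsection{An exact linear program}
\begin{description}
\item[Algorithm 3 (for \CONE):]
\item[Step 1:] Start from $Z:=\{0\}$. For $t=1,\dots,n$, examine in the order $\prec$ the vectors $b+\chi_i$ with $b\in Z$ and $\|b\|_1=t-1$. Insert each one whose image under $\Phi$ is independent of the images of the current members.
\item[Step 2:] For each $b\in Z$, compute $h(b)$ from \eqref{eq:h}, using only the sets $S\subseteq\supp b$.
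\item[Step 3:] Output the optimal value of the following program in the real variables $\mu_b$ $(b\in Z)$:
\begin{equation}\label{eq:LP}
\begin{array}{ll}
\text{minimize}&\displaystyle\sum_{b\in Z}\mu_bh(b)\\[3mm]
\text{subject to}&\displaystyle\sum_{b\in Z}\mu_bb\in Q,\qquad
\mu[B,w]:=\sum_{b\in Z:\,Bb=w}\mu_b\ge0\quad(B\in\cB,\ w\in BZ).
\end{array}
\end{equation}
\end{description}
The weights $\mu_b$ may be negative. Only their images under the matrices $B$ must be nonnegative.

\begin{prop}\label{prop:cone}
Algorithm 3 solves \CONE\ with $(2^kn)^{O(k^2)}$ oracle calls and arithmetic operations. It is strongly polynomial for fixed $k$.
\end{prop}
\begin{proof}
(Validity). Step 1 finds $Z$ because $Z$ is downward closed. Let $\mu$ be feasible, and put $z:=\sum_b\mu_bb\in Q$. Each $\phi_B$ is convex and positively homogeneous, so
\[
\sum_b\mu_bh(b)=\sum_B\sum_w\mu[B,w]\,\phi_B(w)\ge\sum_B\phi_B\Bigl(\sum_w\mu[B,w]\,w\Bigr)=\sum_B\phi_B(Bz)=h(z).
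\]

Conversely, let $z\in Q$ and let $\lambda$ be optimal in \eqref{eq:h}. By Lemma~\ref{lem:test}, there is $\mu$ with
\[
\sum_{b\in Z}\mu_b\Phi(b)=\sum_{S\in\cS}\lambda_S\Phi(\one_S).
\]
The right side has nonnegative coordinates, so every $\mu[B,w]\ge0$. Applying the linear functions that give the coordinates and $h$, we obtain $\sum_b\mu_bb=z$ and
\[
\sum_b\mu_bh(b)=\sum_S\lambda_Sh(\one_S)\le\sum_S\lambda_SF(S)=h(z).
\]
Hence the value of \eqref{eq:LP} is $\inf_Qh$.

(Complexity). Step 1 is Gaussian elimination on at most $n|Z|$ vectors with $0/1$ entries. By Lemma~\ref{lem:test}, each program in Step 2 has at most $|Z|$ variables. All constraint matrices in Steps 2 and 3 have $(2^kn)^{O(k^2)}$ entries, which are integers of absolute value at most $n$. The values of $F$ occur only in the objectives. Tardos's algorithm \cite{Tar86} solves a linear program with a number of arithmetic operations polynomial in the encoding length of its constraint matrix, on numbers of polynomial size. This gives the bounds.
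\end{proof}

\section{Algorithms for recognition}\label{sec:rec}
\subsection{Finding the splits}
Following \cite{HIMZ19}, a set $X\subseteq[n]$ is an \emph{$\cA$-cut} if $\emptyset\ne X\cap A_p\ne A_p$ for at least two parts $A_p$. Two $\cA$-cuts are \emph{equivalent} if they cut the same parts and induce the same bipartition on the union of those parts. Comparing coefficients within each part shows that $y(Y)$ is an affine function of $y(X)$ on $P$ exactly when the $\cA$-cuts $X$ and $Y$ are equivalent. In that case $y(Y)=\pm y(X)+\text{const}$.

A \emph{split} is a hyperplane $H=\{y\mid y(X)=t\}$ in the affine hull of $P$, where $X$ is an $\cA$-cut and $t$ is an integer strictly between the extreme values of $y(X)$ on $P$. The function $s_H(y):=|y(X)-t|$ depends only on $H$. A \emph{split representation} of $f$ is an identity
\begin{equation}\label{eq:split}
\bar f=\text{(affine)}+\sum_{H\in\cH}c_Hs_H\qquad(c_H>0).
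\end{equation}
The proof of Proposition~\ref{prop:examples}(1) gives such a representation for cross-free convex and unimodular convex functions. In both cases $|\cH|\le n^3$. Indeed, each set or row gives fewer than $r$ splits, a laminar family has at most $2n$ members, and a totally unimodular matrix with $r$ columns has at most $r(r+1)/2$ pairwise nonparallel nonzero rows \cite{Hel57}.

\begin{lem}\label{lem:through}
Suppose that $f$ has a split representation. Given $x\in U$ and a value oracle, the splits $H\in\cH$ containing $x$, and their weights, can be computed in polynomial time.
\end{lem}
\begin{proof}
By \eqref{eq:local}, the cone function at $x$ is
\[
h(z)=\text{(linear)}+\sum_{H\in\cH:\,x\in H}c_H|a_H\cdot z|,\qquad a_H:=(v_i(X))_{i\in N}\in\{0,\pm1\}^N,
\]
where $X$ defines $H$. The vectors $a_H$ are pairwise nonparallel, and each has entries of both signs. They are therefore multiples of normals in a rank-$1$ decomposition, and Algorithm 2 lists them up to scaling.

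For each listed $a$ with entries of both signs, choose a positive rational point $z\in a^\perp$ on no other listed hyperplane. Choose $i$ with $a_i\ne0$, and $\varepsilon>0$ such that the segment between $z\pm\varepsilon\chi_i$ is positive and meets no other listed hyperplane. These choices take polynomial time. Algorithm 3, with $Q$ a single point, computes
\[
h(z+\varepsilon\chi_i)+h(z-\varepsilon\chi_i)-2h(z).
\]
This equals $2\varepsilon c_H$ if $a$ is parallel to some $a_H$, and $0$ otherwise. To recover $H$, extend $a$ by zeros on $\supp x$, and take in each part the elements at which $a$ exceeds its minimum on that part. This set is equivalent to $X$.
\end{proof}

\begin{lem}\label{lem:all}
There is a polynomial-time algorithm that, given $f$ by tables, either fails or returns a set $\cH'$ of splits with positive weights such that $f-\sum_{H\in\cH'}c_Hs_H$ is affine on $U$. If $f$ has a split representation with $|\cH|\le n^3$, the algorithm does not fail, and $\cH'\subseteq\cH$.
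\end{lem}
\begin{proof}
A \emph{square} consists of four assignments obtained by choosing two values for each of two variables and fixing the others. A function on $U$ is affine if and only if its mixed difference vanishes on every square. Start with $\cH'=\emptyset$, and let $e:=f-\sum_{H\in\cH'}c_Hs_H$.

We can find a square on which $e$ has a nonzero mixed difference, or decide that none exists, as follows. Enumerate the two variables and their pairs of values. The mixed difference $\Delta e$ is a function of the other variables. It is a sum of polynomially many terms, each of which is a table or a function of one count $x(X)$. A product of two such terms can be summed over all completions of a partial assignment in polynomial time: enumerate the values on the scopes of the tables, and use dynamic programming on the counts. Hence we can compute the sum of $(\Delta e)^2$ over all completions. If it is positive, we fix the variables one at a time while keeping it positive.

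If there is no such square, return $\cH'$. Otherwise run the procedure of Lemma~\ref{lem:through} for $f$ at the four corners, and add the new splits with their weights. Fail if that procedure gives no valid answer, if nothing is added, or if $|\cH'|>n^3$. The running time is polynomial on every input, because the bounds for Algorithms 2 and 3 do not depend on the existence of a decomposition.

Suppose that \eqref{eq:split} holds. Then $\cH'\subseteq\cH$ throughout, with the correct weights. A nonzero mixed difference of $e$ comes from some $H=\{y(X)=t\}$ in $\cH\setminus\cH'$ for which $y(X)-t$ takes both signs on the square. This integer changes by at most one along each edge, so it vanishes at a corner. Thus $H$ is found in that round.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:recognition}}
Run the algorithm of Lemma~\ref{lem:all}, and reject if it fails. Otherwise choose one $\cA$-cut from each equivalence class that occurs in $\cH'$. The {\sc Laminarization} algorithm of \cite[Section~4]{HIMZ19} decides in polynomial time whether pairwise inequivalent $\cA$-cuts can be replaced by equivalent sets that form a laminar family, and finds such sets if they exist. Apply it, and reject if the answer is negative.

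If the answer is positive, the terms $c_Hs_H$ in one class sum to a convex function of $x(X)$, where $X$ is the corresponding member of the laminar family. The affine remainder is expressed using singletons, which preserve laminarity. This gives \eqref{eq:cfc}.

Conversely, if $f$ is cross-free convex, then it has a split representation with $|\cH|\le n^3$ whose splits come from a laminar family. The same is true of $\cH'\subseteq\cH$, so we do not reject.\qed

\subsection{Proof of Theorem~\ref{thm:boolean}}
On the cube, the splits are the hyperplanes $m\cdot y=t$ that meet the interior, with $m\in\{0,\pm1\}^r$ and $t\in\Z$.

(1). Apply Lemma~\ref{lem:all}, rejecting if it fails. Form the matrix with one row for each parallel class in $\cH'$, and test it for total unimodularity using Seymour's decomposition \cite[Chapter~20]{Sch86}. A positive answer gives \eqref{eq:tu}. If $f$ is unimodular convex, the answer is positive, because deleting and negating rows preserves total unimodularity.

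(2). The ``if'' part is Proposition~\ref{prop:examples}(1). Let $f$ be quadratic of ridge rank at most one. Each summand in \eqref{eq:ridge} is affine on the regions of linearity of $\bar f$, and is therefore piecewise linear. So $\bar f$ is an affine function plus a positive combination of the distances to the members of a finite set $\cH$ of hyperplanes meeting the open cube. The hyperplanes and their weights are determined by the jumps of the gradient. The regions into which $\cH$ divides the cube have $0/1$ vertices. Hence:
\begin{quote}
$(*)$ If a face of the cube and some members of $\cH$ intersect in a single point, then that point is a vertex of the cube.
\end{quote}
By Lemma~\ref{lem:closure}, every partial sum of the representation is also the convex closure of its values on $\{0,1\}^r$.

\emph{Every member of $\cH$ is a split.} Complement variables so that the hyperplane is $b\cdot y=t$ with $b\ge0$, and put $T:=\supp b$. By $(*)$, no edge of the cube has its ends strictly on opposite sides. A monotone path from $0$ to $\one_T$ therefore gives a set $\emptyset\ne Y\subsetneq T$ with $b(Y)=t$. Let $i\in Y$ and $j\in T\setminus Y$. From $b(Y)-b_i<t$ we get $b(Y)-b_i+b_j\le t$, and from $b(Y)+b_j>t$ we get $b(Y)+b_j-b_i\ge t$. Thus $b$ is constant on $T$.

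\emph{Members with the same support are parallel.} Let $m\cdot y=t$ belong to $\cH$, and let $i,j\in\supp m$ be distinct. This hyperplane cuts some square in the directions $i,j$ along a diagonal. By $(*)$, no member cuts that square along the other diagonal. So the mixed difference of $f$ on the square, which is the coefficient of $x_ix_j$ in $f$, has the sign of $m_im_j$. Hence $f$ and $\supp m$ determine $m$ up to sign.

\emph{Each parallel class is complete and has equal weights.} Take a class whose support $T$ is inclusion-maximal, and complement variables so that its row is $\one_T$. For $1\le t<|T|$, let $c_t\ge0$ be the weight of $y(T)=t$. Suppose $|T|\ge3$, and fix $i\in T$. Set the variables outside $T$ to $0$, and compare the faces $y_i=0$ and $y_i=1$. As $f$ is quadratic, the restrictions of $\bar f$ to these faces differ by an affine function of the remaining coordinates. So for $1\le t\le|T|-2$, the hyperplane $y(T\setminus\{i\})=t$ has the same weight on both. A split that does not involve $i$ contributes equally to the two weights. A contributing split that involves $i$ has support $T$ by maximality, and so belongs to the chosen class. It follows that $c_t=c_{t+1}$.

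Thus all the $c_t$ are equal to some $c>0$, also when $|T|=2$. For integers $0\le s\le|T|$,
\[
\sum_{t=1}^{|T|-1}|s-t|=s^2-|T|s+\binom{|T|}2.
\]
Removing the class therefore subtracts $c\,x(T)^2$ and an affine function from $f$. The remainder is quadratic, and its convex closure is the remaining partial sum. By induction, $f=\text{(affine)}+\sum_ec_e(m_e\cdot x)^2$ with $c_e>0$, and $\cH$ contains every hyperplane $m_e\cdot y=t$ with $t\in\Z$ that meets the open cube.

\emph{The rows $m_e$ form a totally unimodular matrix.} Otherwise some square submatrix $M'$, with column set $J$, has $|\det M'|\ge2$. Then $M'^{-1}$ is not integral. The fractional part of a nonintegral column of $M'^{-1}$ is a nonzero vector $y\in[0,1)^J$ with $M'y$ integral. Extend $y$ by zeros. It is the only solution of $y'_j=0$ $(j\notin J)$ and $m_e\cdot y'=m_e\cdot y$ for the rows $e$ of $M'$. Each of the latter hyperplanes either belongs to $\cH$ or intersects the cube in a face. Since $y$ is not a vertex, this contradicts $(*)$.\qed

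\end{document}
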